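\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\cost}{cost}

\title{A removal lemma for point configurations in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be any finite subset of $\R^d$. We prove that a measurable subset of a cube with few congruent copies of $V$ can be made free of them by deleting a set of small measure. The main ingredient is Gowers norm control of the number of copies, obtained by a compression argument. This answers the Euclidean case of a question of Castro-Silva and extends his supersaturation theorem to all configurations.
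\end{abstract}

\maketitle

\section{Introduction}

A removal lemma says that an object with few copies of a pattern is close to one with none. Ruzsa and Szemer\'edi \cite{RS} proved this for triangles in graphs, and it was later extended to all hypergraphs \cite{Gow,NRS,RSk}. Green \cite{Gre} proved an analogue for a linear equation in a finite abelian group, and systems of equations were treated in \cite{KSV,Sha}. For measurable sets, Candela and Sisask \cite{CaS} and Candela, Szegedy and Vena \cite{CSV} obtained removal lemmas for integer linear systems in the circle and in compact abelian groups.

In geometry, the natural patterns are the congruent copies of a finite set $V=\{v_0,\dots,v_k\}\subset\R^d$. Their number in a measurable set $A$ is measured by
\[
I_V(A)=\int_{\R^d}\int_{\mathrm O(d)}\prod_{i=0}^k1_A(x+gv_i)\,dg\,dx .
\]
Call $V$ \emph{admissible} if it is affinely independent and has at most $d$ points. Extending a theorem of Furstenberg, Katznelson and Weiss \cite{FKW}, Bourgain \cite{Bou} showed that sets of positive upper density contain congruent copies of all large dilates of an admissible $V$. This fails when $V$ does not lie on a sphere \cite{Gra}; see \cite{Sph} for recent work on spherical configurations.

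The \emph{independence density} $m(V_1,\dots,V_n)$ is the supremum of the upper densities of measurable sets containing no congruent copy of any $V_j$. It was studied for pairs by Bukh \cite{Buk} and in general by Castro-Silva \cite{CS}; see also \cite{Czi}. Castro-Silva proved that if $I_V(A)=0$, then deleting a null set destroys all copies of $V$. For admissible $V$ he also proved a supersaturation theorem. In \cite[Section 4]{CS} he asked what happens without admissibility, and whether geometric configurations satisfy an analogue of the hypergraph removal lemma. Note that in the plane no configuration of three or more points is admissible.

We show that the removal lemma holds for every configuration in every dimension.

\begin{thm}\label{main}
Let $V\subset\R^d$ be finite and $\varepsilon>0$. There is $\delta>0$ with the following property. If $R\ge1$ and $A\subset[0,R]^d$ is measurable with $I_V(A)\le\delta R^d$, then some measurable $A'\subset A$ with $|A\setminus A'|\le\varepsilon R^d$ contains no congruent copy of $V$.
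\end{thm}

For $d=1$ this is trivial, since one can delete a fixed vertex of every copy. We assume $d\ge2$ from now on. A subset of a large cube that avoids $V_1,\dots,V_n$ can be repeated periodically, with gaps of bounded width between the cubes. Theorem \ref{main} therefore gives supersaturation.

\begin{thm}\label{super}
Let $V_1,\dots,V_n\subset\R^d$ be finite and $\varepsilon>0$. There are $c,R_0>0$ such that, for $R\ge R_0$, every measurable $A\subset[0,R]^d$ with $|A|\ge(m(V_1,\dots,V_n)+\varepsilon)R^d$ satisfies $I_{V_j}(A)\ge cR^d$ for some $j$.
\end{thm}

The shape of the configuration may also be allowed to vary.

\begin{thm}\label{family}
Let $\Sigma$ be a compact real analytic manifold with a smooth positive probability density, and let $v_0,\dots,v_k:\Sigma\to\R^d$ be real analytic. Then Theorem \ref{main} holds for the tuples $(x+gv_i(\sigma))_{i=0}^k$ with $(x,g,\sigma)\in\R^d\times\SO(d)\times\Sigma$, counted by
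\[
I(A)=\iiint\prod_{i=0}^k1_A(x+gv_i(\sigma))\,dx\,dg\,d\sigma .
\]
\end{thm}

\begin{rem}
Theorem \ref{main} is the case where $\Sigma$ has two points, corresponding to $V$ and its mirror image. Taking $\Sigma$ to be a union of two circles, one obtains a removal lemma for similar copies with ratio in a compact interval.
\end{rem}

For admissible $V$, the count $I_V(A)$ barely changes when $A$ is blurred at a small scale \cite{Bou,CS}. The difficulty in general is that fine oscillations matter. For a triangle $v_0,v_1,v_2\in\mathbb C$, choose nonzero $c_i\in\mathbb C$ with $\sum c_i=\sum c_iv_i=0$. The three phases $\operatorname{Re}(tc_i(x+gv_i))$ then add up to zero for all $x$ and all rotations $g$, however large $t$ is. Affine dependencies produce similar identities between polynomial phases. Our substitute for blurring is the following result on the counting operator
\[
\Lambda_V(f_0,\dots,f_k)=\int_{\T^d}\int_{\SO(d)}\prod_{i=0}^kf_i(x+gv_i)\,dg\,dx .
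\]

\begin{thm}\label{control}
Let $v_0,\dots,v_k\in\R^d$ be distinct, with $k\ge1$, and let $\delta>0$. There are $s$ and $c>0$ such that any measurable $f_i:\T^d\to[-1,1]$ with $|\Lambda_V(f_0,\dots,f_k)|\ge\delta$ satisfy $\|f_i\|_{U^s}\ge c$ for every $i$.
\end{thm}

The usual proof of such a bound by repeated differencing is not available, because $\SO(d)$ contains no polynomial curves. We argue by compression. A counterexample yields an unstructured function whose value at $x$ can be computed from its values at points $x+g(v_j-v_i)$. Errors in this computation can be repaired, much as in a locally decodable code \cite{KT}. Using rotations with prescribed residues modulo Gaussian primes, we recover the function on a large finite set from its values on a far smaller one. But the values on the large set are almost independent, which is a contradiction.

Theorem \ref{control} and the inverse theorem for the Gowers norms move the removal problem to a tower of nilmanifolds. There we conclude with the Lebesgue density theorem, whose use for removal follows \cite{ES} and \cite[Lemma 2]{CS}. Our arguments give no explicit bound on $\delta$. Castro-Silva also considers subsets of the sphere $S^d$; we do not treat that case, since our proof relies on commuting translations.

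Section \ref{sec:conv} fixes notation. Section \ref{sec:descent} constructs the rotations, and Section \ref{sec:control} proves Theorem \ref{control}. Section \ref{sec:equi} contains the results we need on nilmanifolds, and Section \ref{sec:final} proves Theorem \ref{family}.

\section{Convention}\label{sec:conv}

\subsection{Notation}
Compact groups carry their Haar probability measures, and $\T^d=\R^d/\Z^d$. We write $\tau_hf=f(\cdot+h)$ and $\Delta_hf=f\,\tau_hf$. For real $f$, the Gowers norms are given by $\|f\|_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x)$, and they increase with $s$. Constants $C,c>0$ may change from line to line.

\subsection{Ultraproduct Notation}
Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $n$ are taken along it, and ``for most $n$'' means for a set of $n$ belonging to it. Let $X$ be the ultrapower of $\T^d$ with its Loeb measure. Every bounded measurable function on $X$ is almost everywhere the limit of a sequence of Borel functions on $\T^d$ with the same bound, and integrals commute with this limit \cite{ES}. In this way $\Lambda_V$, the Gowers seminorms, and translations by sequences $h=(h_n)$ are defined on $L^\infty(X)$.

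Call $u\in L^\infty(X)$ \emph{uniform} if $\|u\|_{U^s}=0$ for all $s$. Let $\mathcal Z$ be the $\sigma$-algebra generated by the limits of the dual functions
\[
\E_{h_1,\dots,h_s}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}f_{\omega,n}(x+\omega\cdot h),\qquad |f_{\omega,n}|\le1,
\]
of all orders $s$; compare \cite{Sze}. It is invariant under all translations. Moreover, $u$ is uniform if and only if $\E(u|\mathcal Z)=0$. Indeed, $\|u\|_{U^s}^{2^s}$ is the inner product of $u$ with a multiple of a dual function. Conversely, a product of dual functions is an average of dual functions, as in \cite[Lemma 6.3]{GT1}. It is therefore orthogonal to uniform functions, by the Gowers--Cauchy--Schwarz inequality.

\subsection{Nilmanifold Terminology}
A \emph{nilpotent group} $G$ is a unipotent algebraic group over $\Q$. Subgroups and homomorphisms are defined over $\Q$. Let $\A=\R\times\A_f$ be the adeles and $[G]=G(\A)/G(\Q)$. We use the following standard facts \cite{CG,PR}.

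The space $[G]$ is compact and has a unique invariant probability measure. For compact open subgroups $C\subset G(\A_f)$, the quotients $C\backslash[G]=G(\R)/(G(\Q)\cap C)$ are nilmanifolds with inverse limit $[G]$, and every connected nilmanifold is finitely covered by one of this form. A surjection $G\to G'$ is surjective on rational, real and adelic points. The fibres of $[G]\to[G']$ are the orbits of the adelic points of its kernel.

\section{Descent by Rotations}\label{sec:descent}

Fix a nonempty finite set $P\subset\R^d\setminus\{0\}$. Given a family $\mathcal R$ of rotations, an \emph{$\mathcal R$-descent} of length $T$ is a sequence of finite sets $A_0,\dots,A_T$ such that, for each $t<T$ and $a\in A_t$, some $\gamma\in\mathcal R$ satisfies $a+\gamma P\subset A_{t+1}$. By discarding unused points we may always assume $|A_{t+1}|\le|P||A_t|$.

\begin{thm}\label{descent}
Let $0<\alpha,\varepsilon<1$. There is $C$ such that, for arbitrarily large $N$, there is a finite indexed family in $\SO(d)$ with the following property. Every subfamily $\mathcal R$ of density at least $\alpha$ admits an $\mathcal R$-descent with
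\[
1\le T\le(\log N)^C,\qquad N^{T/C}\le|A_0|\le e^{(\log N)^C},\qquad|A_T|\le|A_0|^\varepsilon .
\]
\end{thm}

Think of a game in which we choose $\gamma$, an opponent chooses $p\in P$, and the position moves by $\gamma p$. If we have a strategy lasting $T$ moves, the sets of reachable positions form a descent.

It suffices to treat $\R^2=\mathbb C$. In higher dimensions, choose a plane on which no $p\in P$ projects to zero, and use the rotations of that plane. The orthogonal components multiply $|A_T|$ by at most $|P|^T$, which is less than $|A_0|^\varepsilon$ for large $N$.

In the plane we will expand the position in powers of a Gaussian integer $\pi$ and clear most of its digits, one block at a time. The first lemma accommodates transcendental points of $P$, and the second clears one block.

\begin{lem}\label{span}
There is a finite family $(\beta_b)_{b\in B}$ of unit complex numbers with the following property. Let $M$ be the $\Z[i]$-module generated by all $\beta_bp$, and let $\rho$ be its rank. If $B'\subset B$ has density at least $\alpha/8$ and $\varphi:B'\to P$ is any map, then the elements $\beta_b\varphi(b)$ generate a submodule $M_\varphi$ of rank at least $(1-\varepsilon)\rho$.
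\end{lem}

\begin{proof}
Write the field generated by the real and imaginary parts of $P$ as $\Q(t_1,\dots,t_m,\vartheta)$, where $t_1,\dots,t_m$ is a transcendence basis. Put $E_0=\Q(i,t_1,\dots,t_m)$, $E=E_0(\vartheta)$ and $e=[E:E_0]$. The function $u(x)=(x+i)/(x-i)$ has modulus one on $\R$. Our family is
\[
u(\vartheta+a)\prod_{l=1}^m\prod_{j=1}^nu(t_l+j)^{\omega_{lj}},\qquad1\le a\le a_0,\quad\omega\in\{0,1\}^{mn},
\]
where $a_0\ge16|P|(e+1)/\alpha$ is fixed and $n$ is large. After multiplication by a common denominator, the coordinates of all $\beta_bp$ in an $E_0$-basis of $E$ are polynomials of degree at most $n+C$ in each $t_l$. Hence $\rho\le e(n+C)^m$.

A set of polynomials of the form $\prod_{j\le n}(t+j\pm i)$ whose span has dimension $D$ has at most $2^{D-1}$ members. To see this, split the set according to a sign on which it is not constant. Each part vanishes at a point where the other does not, so it spans a proper subspace, and we can induct. Thus a proportion $\theta$ of these polynomials spans dimension at least $n-\log_2(1/\theta)$.

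It follows by induction on $m$ that a proportion $\theta$ of the products indexed by $\omega$ spans dimension at least $(n-C_\theta)^m$ over $\Q(i)$. Indeed, a proportion $\theta/2$ of the factors in $t_m$ have fibres of density at least $\theta/2$, and we choose $n-C_\theta$ linearly independent factors among them.

Next, $u(\vartheta+a)=1+2i/(\vartheta+a-i)$. By partial fractions, any $e+1$ of these numbers span a space containing a nonzero multiple of the basis $1,\vartheta,\dots,\vartheta^{e-1}$. So they span $E$ over $E_0$.

The map $\varphi$ is constant on a set of density at least $\alpha/(8|P|)$. By the pigeonhole principle, this set contains the product of $e+1$ values of $a$ with a set of $\omega$ whose density is bounded below independently of $n$. Hence $M_\varphi$ has rank at least $e(n-C)^m$, which suffices for large $n$.
\end{proof}

Choose $w\ge1$ with $(1-|P|^{-|B|})^w\le\varepsilon$, and put $D=w|B|$ and $\mathcal I=(P^B)^w$. For large $y$, choose distinct primes $q_a\equiv1\pmod4$ in $[y,2y]$, indexed by $a\in\mathcal I$. Write $q_a=\pi_a\bar\pi_a$ in $\Z[i]$, and set $\pi=\prod\pi_a$ and $N=\prod q_a$. Constants in the rest of this section do not depend on $N$.

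\begin{lem}\label{block}
Let $K\ge1$. Let $B'\subset B$ and $C_b\subset\Z[i]/\pi^{2K}$, for $b\in B'$, all have density at least $\alpha/8$. Consider the game on $M/\pi^{2K}M$ in which we choose $b\in B'$ and $c\in C_b$, the opponent chooses $p\in P$, and the position moves by $c\beta_bp$. If $N$ is large, independently of $K$, then in $w|B'|$ moves we can force every initial position into one set of size at most $N^{8\varepsilon K\rho}$.
\end{lem}

\begin{proof}
First suppose that every $c$ is allowed. By the Chinese remainder theorem the position has coordinates $x_a\in M/\pi_a^{2K}M$, and $c$ can be chosen separately in each coordinate. We play $w$ rounds, each running once through $B'$. The replies in round $l$ form a map $\varphi_l:B'\to P$.

Regard $a=(a_1,\dots,a_w)$ as a list of guesses for these maps. Call $a$ \emph{finished} once $a_l|_{B'}=\varphi_l$ has occurred, and use the scalar $0$ in that coordinate afterwards. In round $l$, for each unfinished $a$, choose the scalars so that a correct guess $\varphi=a_l|_{B'}$ would take $x_a$ into a fixed set of representatives of $M/(M_\varphi+\pi_a^{2K}M)$. For large $N$ the torsion of $M/M_\varphi$ has order prime to $q_a$, so there are at most $q_a^{2\varepsilon K\rho}$ representatives.

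For each of the at most $|P|^D$ sequences of replies, the proportion of coordinates that never finish is at most $\varepsilon$. The product of their primes is at most $N^{2\varepsilon}$. Each sequence of replies therefore allows at most $N^{6\varepsilon K\rho}$ final positions.

In general, a greedy choice covers $\Z[i]/\pi^{2K}$ by $CK\log N$ translates of $C_b$. Follow the strategy above, but replace each scalar by an element of $C_b$ differing from it by one of these shifts. The total number of final positions is at most $(C|P|K\log N)^DN^{6\varepsilon K\rho}\le N^{8\varepsilon K\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
We obtain the exponent $13\varepsilon$, which is enough.

\emph{The family.} Every unit $c$ modulo $\pi^{2K}$ is the residue of a rotation $z/\bar z$ with $z\in\Z[i]$ and $|z|\le N^{2K}$: take $z\equiv c\pmod{\pi^{2K}}$ and $z\equiv1\pmod{\bar\pi^{2K}}$. By binary expansion in its cyclic factors, the unit group consists of the subset products of $O(K\log N)$ elements. So there is a set $\Gamma_K\subset\Q(i)$ of rotations representing each unit exactly once, with a common denominator $Q_K$ prime to $\pi$ and satisfying $\log|Q_K|\le C(K\log N)^2$.

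Choose $I$ with $(1+\varepsilon/2)^I\alpha>1$. Put $K_0=1$ and $K_{r+1}=K_r^2\lceil\log N\rceil^2$. Our family consists of the rotations
\[
(\bar\pi/\pi)^j\gamma_0\cdots\gamma_{I-1}\beta_b,\qquad1\le j\le K_I,\quad\gamma_r\in\Gamma_{K_r},\quad b\in B .
\]
We call $j$ the \emph{level}.

\emph{Choice of a scale.} Start with the given subfamily and $r=I-1$. At stage $r$ we have a set of indices $(j,\gamma_0,\dots,\gamma_r,b)$ with $j\le K_{r+1}$, of some density $\alpha'\ge\alpha$. Split the levels into intervals of length $K_r$, and call an interval \emph{poor} if the density over it is less than $\alpha'/2$.

If at least a proportion $\varepsilon$ of the intervals are poor, then some interval has density at least $(1+\varepsilon/2)\alpha'$. Restrict to it, shift it to $[1,K_r]$, fix $\gamma_r$ without lowering the density, and pass to stage $r-1$. This removes a common factor from the rotations, which is harmless because a descent can be rotated.

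By the choice of $I$ the process stops at some $r\ge0$. Put $K=K_r$, $J=K_{r+1}$ and $Q=Q_{K_0}\cdots Q_{K_r}$, so that $\log|Q|\le CJ$. In each interval that is not poor, choose one level of density at least $\alpha/2$.

\emph{The strategy.} Let $L_j=\pi^{-j}Q^{-1}M$. A move at level $j$ has the form
\[
\pi^{-j}Q^{-1}c\beta_bp\in L_j,\qquad c=\bar\pi^jQ\gamma_0\cdots\gamma_r\in\Z[i].
\]
At a chosen level, at least a proportion $\alpha/4$ of the $b$ have fibres of density at least $\alpha/4$. For each such $b$, the available $c$ cover a proportion $\alpha/4$ of the units modulo $\pi^{2K}$, and hence a proportion $\alpha/8$ of all residues. So Lemma \ref{block} drives each coset of $L_j$ into at most $N^{8\varepsilon K\rho}$ cosets of $L_{j-2K}$.

Fix a basis of $M$. Let $A_0$ be a set of representatives of $L_J/L_0$ whose coordinates have modulus at most one, so that $|A_0|=N^{J\rho}$. Play the games at the chosen levels in decreasing order. The total length satisfies $1\le T\le DJ$, and $J\le(\log N)^C$. It remains to bound $|A_T|$.

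Let $n_j$ be the number of cosets of $L_j$ that meet $A_T$. Moves at levels at most $j$ do not change these cosets. We have $n_J=1$ and $n_{j-1}\le N^\rho n_j$. If $j>j'$ are chosen levels in adjacent intervals, then $j-j'<2K$, and so $n_{j'}\le N^{8\varepsilon K\rho}n_j$. At most $3\varepsilon J+2K$ levels lie outside all such ranges $(j',j]$. Thus $n_0\le N^{12\varepsilon J\rho}$ for large $N$.

Each move is $\beta_bp$ times an element of $\Q(i)$ of modulus one. The final coordinates therefore have modulus at most $CT$. A coset of $L_0$ contains at most $(CT|Q|)^{2\rho}\le N^{\varepsilon J\rho}$ such points, and we conclude that $|A_T|\le|A_0|^{13\varepsilon}$.
\end{proof}

\section{Gowers Norm Control}\label{sec:control}

Fix $V$ and $0<\delta\le1$ as in Theorem \ref{control}; constants may depend on them. Put $P=\{v_j-v_i:i\ne j\}$ and $\kappa=\delta/(2k+2)$. For $[-1,1]^{k+1}$-valued functions $f$ and $z$, define
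\[
D_if(x)=\int\prod_{j\ne i}f_j(x+g(v_j-v_i))\,dg,\qquad\Phi(f)_i=\tanh\frac{D_if-z_i}{\kappa}.
\]
We first show that an approximate fixed point of $\Phi$, together with boundedly many auxiliary functions, can be recovered from any rough approximation. Lipschitz constants below refer to the maximum norm.

\begin{prop}\label{correct}
There are $C_0,\eta_0>0$ such that for every $\eta>0$ there are $\zeta\in(0,\eta]$ and $C_\eta$ with the following property. Suppose that $f,z$ are defined on $\T^d$ and $\|\Phi(f)-f\|_2\le\zeta$. Then there is a function $F=(f,\chi_1,\dots,\chi_M)$, with $M\le C_0$ and values in $\mathcal K=[-1,1]^{k+1}\times[-C_0,C_0]^{M(k+1)}$, such that:
\begin{enumerate}
\item We have $\|\Theta(F)-F\|_2\le\zeta$ for an operator of the form
\[
\Theta(F')(x)=\Xi\Bigl(\int\Pi\bigl((F'(x+gp))_{p\in P}\bigr)\,dg,\ z(x)\Bigr),
\]
where the maps $\Pi,\Xi$ have dimensions, sizes and Lipschitz constants at most $C_0$.
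\item Let $(F_b)_{b\in S}$ be a finite family of $\mathcal K$-valued functions with $\|F_b-F\|_2\le\eta_0$. Then there are a set $E\subset\R^d$ with $|E|\le(C_\eta\log2|S|)^{C_\eta}$ and $\mathcal K$-valued $C_\eta$-Lipschitz maps $\Upsilon_b$ such that
\[
\bigl\|\Upsilon_b\bigl((\tau_tF_b,\tau_tz)_{t\in E}\bigr)-F\bigr\|_2\le\eta\qquad(b\in S).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal Ah=\sum_{p\in P}\int\tau_{gp}h\,dg$. Its Fourier multiplier is $O((1+|\xi|)^{-1/2})$, and so lies in $\ell^q(\Z^d)$ for $q=2d+1$. Hence $\mathcal A^q$ has a bounded kernel. By the Hausdorff--Young and H\"older inequalities we also have, for bounded $e$,
\begin{equation}\label{improve}
\|\mathcal A(|e|^2)\|_2\le C\|e\|_2^{1+\theta},\qquad\theta=2/q .
\end{equation}

Let $L$ be the derivative $\Phi'(f)$. Explicitly,
\[
(Le)_i=w_i\sum_{j\ne i}\int\tau_{g(v_j-v_i)}e_j\prod_{l\ne i,j}\tau_{g(v_l-v_i)}f_l\,dg,\qquad w_i=\frac{1-\Phi(f)_i^2}{\kappa}\in[c,C].
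\]
This operator is self-adjoint for the inner product $\langle e,e'\rangle=\sum_i\int e_ie_i'/w_i$. In this proof $\|\cdot\|$ denotes the corresponding norm.

Since $|Le|\le C\mathcal A|e|$, the operator $L^q$ has a bounded kernel. So $L$ is compact, it has $O(1)$ eigenvalues of modulus at least $1/4$, and their normalized eigenfunctions are bounded by $C$. Choose an interval $(\mu-\omega,\mu)\subset[1/4,1/2]$, with $\omega\ge c$, containing the modulus of no eigenvalue. Let $\chi_1,\dots,\chi_M$ be an orthonormal eigenbasis for the eigenvalues $\sigma_1,\dots,\sigma_M$ of modulus at least $\mu$. Then (1) holds with
\[
\Theta(f',\chi'_1,\dots,\chi'_M)=\bigl(\Phi(f'),\ \sigma_1^{-1}\Phi'(f')\chi_1',\ \dots,\ \sigma_M^{-1}\Phi'(f')\chi_M'\bigr).
\]

For a $\mathcal K$-valued $F'$, write $F'-F=(e_0,\dots,e_M)$, and set $\sigma_0=1$. Taylor's theorem gives the pointwise bounds
\[
|\Phi(f')-\Phi(f)-Le_0|\le C\mathcal A(|e_0|^2),\qquad|(\Phi'(f')-L)\chi_m'|\le C\mathcal A|e_0| .
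\]
Subtract $\sum_{l=1}^M a_{ml}\chi_l'$ from the $m$th component of $\Theta(F')$, where $a_{ml}=\sigma_m^{-1}\sigma_l\langle e_m,\chi_l\rangle$. Then truncate the coordinates so that the result lies in $\mathcal K$. Up to a quadratic error, the subtraction removes the part of $\sigma_m^{-1}Le_m$ in the span of the $\chi_l$. Writing $\mathbf e=\sum_m\|e_m\|$ and using \eqref{improve}, we see that the new errors satisfy
\begin{align*}
\|e_0^+\|&\le\tfrac12\|e_0\|+C\mathbf e^{1+\theta}+C\zeta,\\
\|e_m^+\|&\le(1-\omega)\|e_m\|+C\|e_0\|+C\mathbf e^{1+\theta}\qquad(m\ge1).
\end{align*}
Let $\mathbf n=C'\|e_0\|+\sum_{m\ge1}\|e_m\|$, with $C'$ a large constant. Then $\mathbf n^+\le(1-\omega/2)\mathbf n+C\zeta$ whenever $\mathbf n\le c$. Choose $\eta_0$ so that $\|F'-F\|_2\le\eta_0$ implies $\mathbf n\le c$.

Apply this step to all the $F_b$, each with its own bounded scalars $a_{ml}$. Replace the integral in $\Theta$ by an average over $r$ independent random rotations. For each $b$, the resulting $L^2$ error has mean $O(r^{-1/2})$. By McDiarmid's inequality, it exceeds this mean by $\zeta$ with probability at most $e^{-c\zeta^2r}$. So one sample of size $O(\zeta^{-2}\log2|S|)$ gives error $O(\zeta)$ for every $b$. If $\zeta$ is small enough, $O_\eta(1)$ such steps bring all errors below $\eta$. Their composition has the form required in (2).
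\end{proof}

Part (2) uses rotations chosen after the functions $F_b$. To use the rotations of a descent we need a second way of sampling.

\begin{lem}\label{sample}
Let $\xi_n$ be measurable maps from $\SO(d)$ to the unit ball of a real separable Hilbert space, and let $\eta>0$. There are $r$, $\alpha>0$ and sets $Y_{1,n},\dots,Y_{r,n}$ of measure at least $2\alpha$ such that
\[
\Bigl\|\frac1r\sum_{j=1}^r\xi_n(g_j)-\int\xi_n\Bigr\|\le\eta
\]
on $Y_{1,n}\times\dots\times Y_{r,n}$, outside a set whose measure tends to zero.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small and prove the bound $O(\eta)$. The eigenvalues $\lambda_{1,n}\ge\lambda_{2,n}\ge\cdots$ of $\int\xi_n\otimes\xi_n$ have sum at most one. Choose $m_0$ with $\sum_{m>m_0}\lim_n\lambda_{m,n}<\eta^4$, and then $m_n\to\infty$ with $\sum_{m_0<m\le m_n}\lambda_{m,n}\le\eta^4$. Split $\xi_n=\xi^1+\xi^2+\xi^3$ according to the ranges $m\le m_0$, $m_0<m\le m_n$ and $m>m_n$.

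We have $\iint\langle\xi^3(g),\xi^3(g')\rangle^2\le1/m_n$. Hence $\|\int\xi^3\|\to0$. Also, for fixed $r$, the average of $\xi^3$ over $r$ points has norm at most $2r^{-1/2}$ outside a set of measure $o(1)$.

The set where $\|\xi^2\|\le\eta$ has measure at least $1-\eta^2$. Partition it into boundedly many cells on which $\xi^1$ varies by at most $\eta$. For small $\alpha$, the cells of measure at least $2\alpha$ cover measure at least $1-2\eta$. By random sampling, they contain $r=\lceil\eta^{-2}\rceil$ points over which the average of $\xi^1$ is within $O(\eta)$ of $\int\xi^1$. Let $Y_{j,n}$ be the cells of these points.
\end{proof}

The last ingredient says that translates of a uniform function behave independently.

\begin{lem}\label{indep}
Let $u=\lim u_n$ be uniform. Let $W_1,\dots,W_m$ be independent, each a sum of $d^2$ independent random rotations. For $b\in(\R^d)^m$ put $h_b=\sum_aW_ab_a$. If $b^0$ differs from each of $b^1,\dots,b^q$, then for every $s$,
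\[
\lim\E_W\Bigl\|\prod_{l=0}^q\tau_{h_{b^l}}u_n\Bigr\|_{U^s}^{2^s}=0 .
\]
\end{lem}

\begin{proof}
Let $\mathcal W$ be the linear span of the tangent spaces of $\SO(d)$. The group is connected and has mean zero, so it lies in $\mathcal W$. The sum map $\SO(d)^{d^2}\to\mathcal W$ is analytic and is a submersion at some point, hence almost everywhere. Thus $W=(W_a)$ has an absolutely continuous law on $\mathcal W^m$. The integrand is nonnegative and bounded, so it suffices to treat a nondegenerate Gaussian $W$.

We may assume $q\ge1$. The linear maps $\ell_l(W)=h_{b^l}$ have surjective differences $\ell_0-\ell_l$. Write $W=W^1+\dots+W^q$ with independent nondegenerate Gaussian summands. For bounded $\phi_l$, substitute $x\mapsto x-\sum_l\ell_l(W^l)$ in $\E_{x,W}\prod_l\phi_l(x+\ell_l(W))$. The $l$th factor no longer depends on $W^l$. So $q$ applications of Cauchy--Schwarz give
\[
\Bigl|\E_{x,W}\prod_{l=0}^q\phi_l(x+\ell_l(W))\Bigr|^{2^q}\le C\,\E_y\E_x\Delta_{y_1}\cdots\Delta_{y_q}\phi_0(x),
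\]
where $y$ has a bounded density on $(\T^d)^q$. One more application bounds this by $C\|\phi_0\|_{U^{q+1}}^{2^q}$. Now take every $\phi_l=\Delta_{t_1}\cdots\Delta_{t_s}u_n$, average over $t_1,\dots,t_s$, and use $\|u\|_{U^{q+s+1}}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
For $f:X\to[-1,1]^{k+1}$ put $\Lambda^*(f)=\Lambda_V(f)-\Lambda_V(\E(f|\mathcal Z))$. Suppose that the theorem fails. A limit of counterexamples has a uniform component, so $\sup\Lambda^*\ge\delta$.

\emph{An approximate fixed point.} Let $\psi(t)=\int_0^t\operatorname{artanh}$, so that $0\le\psi\le\log2$ and $\psi''\ge1$ on $(-1,1)$. The functional
\[
\mathcal J(f)=\Lambda^*(f)-\kappa\sum_i\int\psi(f_i)
\]
has supremum at least $\delta/2$. Take a near maximizer $f$ and set $z_i=\E(D_i\E(f|\mathcal Z)\mid\mathcal Z)$. Then $\Lambda^*(f)=\int f_i(D_if-z_i)$, and $D_if-z_i$ does not involve $f_i$. Replacing $f_i$ by $\Phi(f)_i$ therefore increases $\mathcal J$ by at least $\frac\kappa2\|f_i-\Phi(f)_i\|_2^2$. So we can make $\|\Phi(f)-f\|_2$ as small as we please. Also $\Lambda^*(f)\ge\delta/4$. Hence for some $i$ the uniform function $u=f_i-\E(f_i|\mathcal Z)$ satisfies $\|u\|_2\ge\beta:=\delta/(4k+4)$.

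Fix $\eta\le\beta/2$ small in terms of $C_0$ and $\eta_0$, and then choose $f$ with $\|\Phi(f)-f\|_2<\zeta$. Apply Proposition \ref{correct} to sequences representing $f$ and $z$, obtaining functions $F_n$ with limit $F$. The Lipschitz maps converge by the Arzel\`a--Ascoli theorem, so both conclusions hold on $X$, with $E$ a set of sequences.

Apply Lemma \ref{sample}, after rescaling, to $\xi_n(g)=\Pi_n((\tau_{gp}F_n)_{p\in P})$. This gives $r$, $\alpha$ and sets $Y_{j,n}$. Call an $r$-tuple of rotations \emph{good} if it satisfies the inequality of that lemma. A tuple of sequences is good if it is good for most $n$.

\emph{The cost of a set.} Let $S$ be a nonempty finite set of sequences in $\R^d$. Define $\cost(S)$ to be the least integer $\nu\ge1$ for which there is a measurable partition $\mathcal P$ of $X$ into at most $2^\nu$ cells with this property: every $\tau_hF$ with $h\in S$ is within $\eta$ in $L^2$ of a $\mathcal K$-valued, $(\mathcal Z\vee\mathcal P)$-measurable function. Rounding the values of $F$ shows that $\cost(S)\le C|S|$.

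Suppose that every $h\in S\setminus S'$ has a good tuple $(g_j)$ with $h+g_jP\subset S'$ for all $j$. We claim that
\begin{equation}\label{step}
\cost(S)\le(C\log2|S|)^C\cost(S').
\end{equation}
Let $\mathcal P$ and $(\tilde F_{h'})_{h'\in S'}$ realize $\cost(S')$. For $h\in S\setminus S'$, let $\tilde F_h$ be the truncation to $\mathcal K$ of
\[
\Xi\Bigl(\frac1r\sum_j\Pi\bigl((\tilde F_{h+g_jp})_{p\in P}\bigr),\ \tau_hz\Bigr).
\]
By Proposition \ref{correct}(1), this is within $O_{C_0}(\eta)<\eta_0$ of $\tau_hF$. Apply Proposition \ref{correct}(2) to the family $(\tau_{-h}\tilde F_h)_{h\in S}$ and translate back. We obtain approximations with error at most $\eta$. Since $z$ is $\mathcal Z$-measurable and $\mathcal Z$ is translation invariant, they are measurable for $\mathcal Z\vee\bigvee_{t\in E}\tau_t\mathcal P$. This proves \eqref{step}.

\emph{Choice of rotations.} Take the family of Theorem \ref{descent} with density $\alpha$, exponent $1/(2d^2)$ and $N$ large. For a random $g$, with probability at least $\alpha$, a proportion at least $\alpha$ of its members $\gamma$ satisfy $g\gamma\in Y_{j,n}$. There are finitely many subfamilies. So one of them, $\mathcal R_j$, has density at least $\alpha$ and satisfies $\lim\mathbb P(g\mathcal R_j\subset Y_{j,n})>0$. Let $A^j_0,\dots,A^j_{T_j}$ be its descent, and put $T=\max_jT_j$ and $m_j=\lceil T/T_j\rceil$.

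Take independent random rotations $g_{jal}$ for $j\le r$, $a\le m_j$ and $l\le d^2$. Define
\[
\mathbf B=\prod_j(A_0^j)^{m_j},\qquad h_b=\sum_{j,a,l}g_{jal}b_{ja}\quad(b\in\mathbf B).
\]
With probability bounded below for most $n$, all the sets $g_{jal}\mathcal R_j$ lie in the respective $Y_{j,n}$. A tuple $(g_{ja_jl_j}\gamma_j)_{j\le r}$ with fixed indices and fixed $\gamma_j\in\mathcal R_j$ is Haar distributed. Hence, after discarding an event of probability $o(1)$, all such tuples are good.

By Lemma \ref{indep} and a diagonal argument, we can now fix sequences of rotations $g_{jal}$ with two properties. First, all the tuples above are good. Second, every product $\prod_l\tau_{h_{b^l}}u$ in which some index of $\mathbf B$ occurs exactly once is uniform. Let $S_0=\{h_b:b\in\mathbf B\}$.

\emph{The lower bound.} We claim that $\nu=\cost(S_0)$ is at least $c|\mathbf B|$. We may assume $\nu\le|\mathbf B|$. The approximation to $\tau_{h_b}f_i$ has inner product at least $\|u\|_2(\|u\|_2-\eta)\ge\beta^2/2$ with $\tau_{h_b}u$. On each cell $\Omega$ of the partition it agrees with a $1$-bounded $\mathcal Z$-measurable function $a_{b,\Omega}$. Thus
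\[
\beta^2/2\le\int\max_\Omega|H_\Omega|,\qquad H_\Omega=\E_{b\in\mathbf B}\,a_{b,\Omega}\,\tau_{h_b}u .
\]
In the expansion of $\int H_\Omega^{2\nu}$, every term with an unrepeated index vanishes. The other terms involve at most $\nu$ distinct indices, so there are at most $\binom{|\mathbf B|}{\nu}\nu^{2\nu}\le(e\nu|\mathbf B|)^\nu$ of them. Summing over the at most $2^\nu$ cells and using $|u|\le2$, we get $\beta^2/2\le(8e\nu/|\mathbf B|)^{1/2}$. This proves the claim.

\emph{The upper bound.} We have $S_0=B_0^1+\dots+B_0^r$, where $B^j_0\subset\sum_{a,l}g_{jal}A_0^j$ and $|B^j_0|\le|A_0^j|^{m_j}$. Run the rotated descents in these $d^2m_j$ summands one after another. This gives a descent $(B^j_t)$ of length $T_j'\le2d^2T$ that uses only rotations in $\bigcup_{a,l}g_{jal}\mathcal R_j$. It satisfies
\[
|B^j_t|\le|P|^t|A_0^j|^{m_j},\qquad|B^j_{T_j'}|\le|A_0^j|^{m_j/2}\le N^{-cT}|A_0^j|^{m_j}.
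\]
Put $T'=\sum_jT_j'\le2rd^2T$. Among the at most $2^{T'}$ sets $B^1_{t_1}+\dots+B^r_{t_r}$, let $S_t$ be the union of those with $\sum_jt_j=t$. Let $S_*$ be the union of those with $t_j=T_j'$ for some $j$. Then $S_{T'}\subset S_*$, and
\[
\log|S_t\cup S_*|\le(\log N)^C,\qquad|S_*|\le(2|P|)^{T'}N^{-cT}|\mathbf B| .
\]
A point of $S_t\setminus S_*$ can take a step in each of its $r$ summands, and the $r$ rotations involved form a good tuple. So \eqref{step} applies to $S_t\cup S_*$ and $S_{t+1}\cup S_*$. Iterating,
\[
c|\mathbf B|\le\cost(S_0)\le(\log N)^{CT}\cost(S_*)\le\bigl(C(\log N)^CN^{-c}\bigr)^T|\mathbf B| .
\]
None of the constants depends on $N$, so this is false for large $N$.
\end{proof}

\section{Equidistribution on Nilmanifolds}\label{sec:equi}

We need versions of the factorization theorem of Green and Tao \cite{GT2} and of Leibman's equidistribution criterion \cite{Lei} for analytic maps. Related results for dilated curves appear in \cite{BF,KSS}.

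Let $\mathcal E$ be a connected real analytic manifold with a smooth positive density. A sequence $\Psi=(\Psi_n)$ of maps $\mathcal E\to G(\R)$ is \emph{tame} if all $\log\Psi_n$ lie in one finite dimensional space of analytic maps. It is \emph{bounded} if they are bounded in that space for most $n$. Products and inverses preserve both properties. A tame $\Psi$ is \emph{generic} if, for every nontrivial homomorphism $\eta:G\to\mathbb G_a$, the functions $\eta\circ\Psi_n$ tend to infinity modulo constants.

\begin{lem}\label{factor}
Let $\phi:G\to G_0$ be surjective with kernel $K$, and let $\Psi$ be tame with $\phi\circ\Psi$ generic. Then $\Psi_n=\epsilon_n\Psi_n'\gamma_n$, where $\epsilon$ is a bounded tame sequence in $K(\R)$, the elements $\gamma_n\in K(\Q)$ lie in a compact subset of $K(\A_f)$, and $\Psi'$ is generic in a subgroup $G'$ with $\phi(G')=G_0$.
\end{lem}

\begin{proof}
If $\Psi$ is not generic, then $\eta\circ\Psi_n-m_n$ is bounded for some nontrivial $\eta$ and some integers $m_n$. By hypothesis $\eta$ is nontrivial on $K$. Choose a rational $Y\in\operatorname{Lie}K$ with $\eta(\exp Y)=1$, and put $\epsilon_n=\exp((\eta\circ\Psi_n-m_n)Y)$ and $\gamma_n=\exp(m_nY)$. Then $\epsilon_n^{-1}\Psi_n\gamma_n^{-1}$ lies in $\ker\eta$, which still maps onto $G_0$. Now induct on $\dim G$.
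\end{proof}

In the space $[G]$, this factorization reads
\begin{equation}\label{adelic}
\Psi_n(e)G(\Q)=\theta_n(e)\Psi_n'(e)G(\Q),\qquad\theta_n(e)=(\epsilon_n(e),\gamma_n^{-1})\in G(\R)\times G(\A_f).
\end{equation}
The maps $\theta_n$ converge locally uniformly. The real component of the limit is analytic, and its finite component is constant.

\begin{lem}\label{equi}
If $\Psi$ is generic, then for every $\varphi\in C_c(\mathcal E\times[G])$,
\[
\lim\int_{\mathcal E}\varphi(e,\Psi_n(e))\,de=\int_{\mathcal E}\int_{[G]}\varphi(e,y)\,dy\,de .
\]
\end{lem}

\begin{proof}
We may replace $[G]$ by a nilmanifold $G(\R)/\Gamma$. By analyticity we may also replace $\mathcal E$ by a coordinate ball with Lebesgue measure. We induct on $\dim G$. We may assume that $\varphi$ transforms under the centre $Z$ by a character $\xi$ trivial on $Z(\R)\cap\Gamma$. If $\xi$ is trivial on a rational subgroup of positive dimension, we pass to the quotient. So assume that $\dim Z=1$ and that $\xi$ is nontrivial.

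Write the limit measure as $\int\delta_e\otimes\nu_e\,de$. By induction, almost every $\nu_e$ projects to Haar measure modulo $Z(\R)$. Integration against $\nu_e$, on functions with character $\xi$, is therefore bounded in the $L^2$ norm of Haar measure. It is represented by a vector $w_e$ with character $\xi$, and we must show that $w_e=0$.

For some coordinate derivative $\partial$, the maps $(\partial\Psi_n)\Psi_n^{-1}$ have norms $R_n\to\infty$ in a fixed finite dimensional space. Divided by $R_n$, they converge to an analytic map $Y(e)$ that is nonzero almost everywhere. For a smooth test function $\varphi'$, divide the identity $\int\partial[\varphi'(e,\Psi_n(e))]\,de=0$ by $R_n$ and pass to the limit. This shows that $\nu_e$, and hence $w_e$, is invariant under $\exp(\R Y(e))$ for almost every $e$.

We finish with Mautner's argument. Suppose that $\exp(\R Y)$ fixes $w_e$ and that $Y$ is not central. Choose $Y'$ and $j\ge1$ with $\operatorname{ad}_Y^jY'\ne0=\operatorname{ad}_Y^{j+1}Y'$. As $t\to\infty$,
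\[
\exp(tY)\exp(sY'/t^j)\exp(-tY)\to\exp(s\operatorname{ad}^j_YY'/j!),
\]
so the limit also fixes $w_e$. Its generator lies deeper in the lower central series than $Y$. Repeating this, we find that $Z(\R)$ fixes $w_e$. Hence $w_e=0$.
\end{proof}

We use the inverse theorem of Green, Tao and Ziegler \cite{GTZ} in the following form. Suppose that a $1$-bounded function on $\Z/M\Z$ has $U^s$ norm at least $c$. Then on $\{0,\dots,M-1\}$ it has correlation $\gg_{s,c}1$ with a sequence $\varphi(a^mb\Gamma)$. Here $a,b\in G(\R)$, the nilmanifold $G(\R)/\Gamma$ belongs to a finite list depending on $s$ and $c$, and $\varphi$ has Lipschitz norm $O_{s,c}(1)$. (The theorem is stated for intervals. The cyclic case follows by cutting $\Z/M\Z$ into three arcs.)

\begin{lem}\label{inverse}
If $u=\lim u_n\in L^\infty(X)$ is not uniform, then there are a nilpotent group $\tilde G$, a tame sequence $\Psi_n:\R^d\to\tilde G(\R)$ and $\tilde\varphi\in C([\tilde G])$ with $\lim\int_{[0,1]^d}u_n\,\tilde\varphi(\Psi_n)\ne0$.
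\end{lem}

\begin{proof}
We may take the $u_n$ continuous with $\|u_n\|_{U^s}>c$. The image of the homomorphism $m\mapsto(m/N^d,\dots,m/N)$ from $\Z/N^d\Z$ to $\T^d$ equidistributes as $N\to\infty$. Choose $N=N_n$ so large that the pullback of $u_n$ has $U^s$ norm at least $c$, and that $u_n$ varies by at most $1/n$ on cubes of side $1/N$. Apply the inverse theorem and write $m$ in base $N$. Passing to the limit in $G(\R)/\Gamma$ and $\varphi$, we obtain
\[
\lim\int_{[0,1]^d}u_n(x)\,\varphi\bigl(q_n(\lfloor Nx\rfloor)\Gamma\bigr)\,dx\ne0,\qquad q_n(t)=a_n^{\sum_jt_jN^{d-j}}b_n .
\]

We remove the integer part by a standard lifting; compare \cite[Appendix C]{GTZ}. Let $\mathbf P$ be the group of maps $q:\R^d\to G(\R)$ such that $\log q$ is a polynomial whose part of degree $j\ge1$ lies in the $j$th term of the lower central series. Let $\tilde G(\R)=\R^d\ltimes\mathbf P$, where $s_t\in\R^d$ acts by $s_tqs_t^{-1}=q(\cdot+t)$. This group is nilpotent, with lattice $\tilde\Gamma=\Z^d\ltimes\{q:q(\Z^d)\subset\Gamma\}$.

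Take $\psi\in C_c((0,1)^d)$ with integral one. The formula $\tilde\varphi(s_tq\tilde\Gamma)=\psi(t)\varphi(q(0)\Gamma)$, for $t\in[0,1)^d$, defines a continuous function. The sequence $\Psi_n(x)=s_{Nx}q_n$ is tame, and
\[
\tilde\varphi(\Psi_n(x))=\psi(\{Nx\})\,\varphi\bigl(q_n(\lfloor Nx\rfloor)\Gamma\bigr).
\]
Since $u_n$ is nearly constant on cubes of side $1/N$, the factor $\psi$ does not change the limit.
\end{proof}

\section{Final Arguments}\label{sec:final}

We now prove Theorem \ref{family}, which contains Theorem \ref{main}. We may treat the components of $\Sigma$ separately, discard repetitions among the maps $v_i$, and assume $v_0=0$ and $k\ge1$. Then the points $v_i(\sigma)$ are distinct for almost every $\sigma$.

It is enough to consider subsets of one fixed cube. To see this, cover $[0,R]^d$ by at most $(2R)^d$ unit cubes $Q$. Let $Q^*$ be the concentric cube of side $1+2\max|v_i|$. Every copy with $x\in Q$ lies in $Q^*$, and $\sum_QI(A\cap Q^*)\le CI(A)$. Apply the local statement wherever $I(A\cap Q^*)$ is small, and delete the few remaining cubes $Q$.

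After rescaling, we may therefore assume $A\subset[1/3,2/3]^d$ and $|v_i|<1/10$. The counts in $\R^d$ and in $\T^d$ then agree. Suppose for contradiction that there are Borel sets $A_n$ with $I(A_n)\to0$, none of which can be freed of copies by deleting measure $\varepsilon$. Let $A\subset X$ be their ultraproduct. Put $\mathcal E=\R^d\times\SO(d)\times\Sigma$ and $\ell_i(x,g,\sigma)=x+gv_i(\sigma)$.

\subsection{A model for the set}
Let $\mathcal N$ be the $\sigma$-algebra on $X$ generated by the map $(x_n)\mapsto\lim x_n\in[0,1]^d$ and by the maps $(x_n)\mapsto\lim\Psi_n(x_n)\in[G]$, over all $G$ and all tame $\Psi$. Put $f=\E(1_A|\mathcal N)$. By Lemma \ref{inverse}, $1_A-f$ is uniform.

Only countably many tame sequences are needed to make $f$ measurable. Adjoin them one at a time, applying Lemma \ref{factor} at each step. This gives surjections $G_1\leftarrow G_2\leftarrow\cdots$ and compatible generic sequences $\Psi^m$ in $G_m$. Let $G=\varprojlim G_m$ and
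\[
Z=\R^d\times\varprojlim[G_m],
\]
with the product $\mu$ of Lebesgue and Haar measure. The maps $x\mapsto(x,(\Psi_n^m(x))_m)$ have a limit $\varpi:X\to Z$. By Lemma \ref{equi}, its law is the restriction of $\mu$ to $x\in[0,1]^d$. By \eqref{adelic}, $f=F\circ\varpi$ for a Borel function $F:Z\to[0,1]$ vanishing unless $x\in[1/3,2/3]^d$.

\subsection{A model for the copies}
Next we factorize the tame sequences $(\Psi^m\circ\ell_i)_{i=0}^k$ in $G_m^{k+1}$, compatibly in $m$. Given the factors $\epsilon,\gamma$ at level $m$, lift them to level $m+1$ by a rational linear section of the Lie algebras. Divide them out, and apply Lemma \ref{factor} in the preimage of the subgroup found at level $m$. We obtain generic sequences in subgroups $H_m\subset G_m^{k+1}$, with each $H_{m+1}\to H_m$ surjective.

Each coordinate projection $p_i:H_m\to G_m$ is onto. Otherwise a nontrivial homomorphism $G_m\to\mathbb G_a$ would vanish on its image, and $\Psi^m$ would not be generic.

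Let $H=\varprojlim H_m$ and $Y=\varprojlim[H_m]$, and let $\theta:\mathcal E\to G(\A)^{k+1}$ be the limit of the maps in \eqref{adelic}. Define
\[
z_i(e,y)=(\ell_i(e),\theta_i(e)y_i)\in Z,\qquad\mathcal S=\{(z_i(e,y))_{i=0}^k:e\in\mathcal E,\ y\in Y\}.
\]
The set $\mathcal S$ is closed. By \eqref{adelic}, for every bounded sequence $(e_n)$ in $\mathcal E$,
\begin{equation}\label{support}
\bigl(\varpi((\ell_i(e_n))_n)\bigr)_{i=0}^k\in\mathcal S .
\end{equation}

By Lemma \ref{equi}, $(z_i)_i$ carries $de\,dy$ to the limiting distribution of the copies. In particular each $z_i$ carries $de\,dy$ to $\mu$. Let $(f_n)$ represent $f$. Approximating $F$ in $L^1(\mu)$ by continuous functions gives the first equality in
\begin{equation}\label{zero}
\iint\prod_{i=0}^kF(z_i(e,y))\,dy\,de=\lim\int_\Sigma\Lambda_{v(\sigma)}(f_n,\dots,f_n)\,d\sigma=\lim I(A_n)=0 .
\end{equation}
If the second equality failed, it would fail along a subsequence on which all Gowers norms of $1_{A_n}-f_n$ tend to zero. This is impossible by Theorem \ref{control}, applied for almost every $\sigma$, and dominated convergence.

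\subsection{Removal}
Let $B=\{F>0\}$. We pass from \eqref{zero}, which concerns almost every point of $\mathcal S$, to a statement about every point.

\begin{prop}\label{compact}
There is a compact set $B'\subset Z$ with $\mu(B\setminus B')<\varepsilon$ and $(B')^{k+1}\cap\mathcal S=\emptyset$.
\end{prop}

\begin{proof}
We first reduce to finitely many dimensions. Fix $m$ and a compact open subgroup $C\subset H_m(\A_f)$. Let $U\subset H(\A)$ be the preimage of $\{1\}\times C$. Its real part is $K(\R)$, where $K=\ker(H\to H_m)$. The orbits of $U$ are the fibres of the map from $Y$ to the nilmanifold $Y_0=C\backslash[H_m]$. Their invariant probability measures disintegrate Haar measure.

Since $p_i$ is onto, $p_i(K(\R))$ is normal in $G(\R)$. The finite part of $\theta$ is constant. Hence the group
\[
U_i=\theta_i(e)\,p_i(U)\,\theta_i(e)^{-1}
\]
does not depend on $e$. Its orbits in $Z$ are the images under the maps $z_i(e,\cdot)$ of the orbits of $U$. They are compact and carry unique invariant probability measures, as one sees at each finite level.

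Let $\psi_i(z)$ be the measure of $B$ in the orbit $U_iz$. Then $\psi_i(z_i(e,y))$ is the proportion of $y'\in Uy$ with $z_i(e,y')\in B$.

Averaging over these orbits is a contraction of $L^1(\mu)$. Consider a function that depends on a finite level and is invariant under a compact open subgroup at that level. It is fixed by the averaging once $m$ is large and $C$ is small. Such functions are dense, so we can choose $m$ and $C$ with every $\psi_i$ as close to $1_B$ in $L^1$ as we wish. In particular we can arrange that the sets $B_i=\{\psi_i>k/(k+1)\}$ satisfy $\mu(B\setminus\bigcap_iB_i)<\varepsilon/2$.

If $z_i(e,y)\in B_i$ for all $i$, then by the union bound a positive proportion of $y'\in Uy$ have all $z_i(e,y')\in B$. So \eqref{zero} shows that
\begin{equation}\label{null}
\{(e,y):z_i(e,y)\in B_i\text{ for all }i\}\ \text{ is the preimage of a null subset of }\mathcal E\times Y_0 .
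\end{equation}

The group $L_i=\R^d\times G(\R)/p_i(K(\R))$ is a finite dimensional Lie group, because its second factor is a quotient of $H_m(\R)$. For $z\in Z$ the condition $lz\in B_i$ makes sense for $l\in L_i$. Call $z\in B_i$ \emph{$i$-regular} if the identity is a Lebesgue density point of $\{l:lz\in B_i\}$. For every $z$, the Lebesgue density theorem shows that only a null set of $l$ make $lz$ an irregular point of $B_i$. By Fubini's theorem and the invariance of $\mu$, almost every point of $B_i$ is $i$-regular.

Suppose that $z_i(e,y)$ is $i$-regular for every $i$. Lifting $h\in H_m(\R)$ arbitrarily to $H(\R)$, consider the maps
\[
\mathcal E\times H_m(\R)\to L_i,\qquad(e',h)\mapsto\bigl(\ell_i(e')-\ell_i(e),\ \theta_i(e')h_i\theta_i(e)^{-1}\bigr).
\]
Each is a submersion sending $(e,1)$ to the identity, and its value carries $z_i(e,y)$ to $z_i(e',hy)$. Submersions pull density points back to density points. Hence the set of $(e',h)$ with $z_i(e',hy)\in B_i$ for all $i$ has density one at $(e,1)$. Since $h\mapsto hy$ is a covering map onto $Y_0$, this contradicts \eqref{null}.

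We may thus take $B'$ to be a sufficiently large compact set of points that are $i$-regular for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Since $B'$ is compact and $\mathcal S$ is closed, there is a continuous $\varphi:Z\to[0,1]$, equal to one on $B'$, with $(\operatorname{supp}\varphi)^{k+1}\cap\mathcal S=\emptyset$. Define
\[
A_n'=\bigl\{x\in A_n:\varphi\bigl(x,(\Psi^m_n(x))_m\bigr)>0\bigr\}.
\]
Then
\[
\lim|A_n\setminus A_n'|\le\int_X1_A\,(1-\varphi\circ\varpi)=\int_ZF(1-\varphi)\,d\mu\le\mu(B\setminus B')<\varepsilon .
\]
By our assumption, $A_n'$ therefore contains a copy $(\ell_i(e_n))_i$ for most $n$. By \eqref{support}, these copies give a point of $(\operatorname{supp}\varphi)^{k+1}\cap\mathcal S$. This contradiction proves the theorem.
\end{proof}

\end{document}
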